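# MaxWeight Scheduling: Optimal Convergence Rate of Unscaled Queue-Differentials, and Smoothness of Service at Every Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized switch serves several flows in discrete time under the MaxWeight algorithm. Singh and Stolyar proved that, in heavy traffic, its unscaled queue-differential converges weakly in steady state to that of a limiting Markov chain, and deduced that long gaps in service are unlikely. They assumed bounded arrivals with a density bounded below on a large rectangle. We prove convergence in total variation at the optimal rate, which is linear in the distance to the critical system. The approximation extends to whole trajectories, up to the diffusion time scale and no further. The bounds hold for nonsingular or lattice arrivals with finite variance, without resource pooling, provided the limit is understood as the set of stationary distributions of the limiting chain. A counterexample shows that this set need not be a single point. We also bound the probability of a service gap by an explicit exponential, valid at every load and for every rate region, with an exponent of the optimal order.

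## 1. Introduction

Consider a transmitter that divides its time slots among several flows, each of which has been promised a long-run rate $\lambda_i$. One can keep the promise by feeding a virtual queue at rate $\lambda_i$ for each flow and running MaxWeight on these queues. A flow with deadlines also needs its service to be spread evenly in time [5]. Near the boundary of the rate region the queues are long, and stability alone says nothing about this second requirement.

Singh and Stolyar [14] studied the question through the *queue-differential* $Y$. This is the unscaled projection of the queue vector on the directions parallel to the critical face of the rate region. They assumed that the arrival densities converge uniformly and are bounded above and below on a rectangle containing all service outcomes. They proved that the stationary distribution of $Y$ converges weakly to that of an explicit Markov chain $Y^\star$, and deduced that the probability of a service gap of length $T$ vanishes as $T\to\infty$. Neither statement has a rate.

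We obtain optimal rates for both statements and relax the assumptions. Let $\epsilon$ be the slack in capacity. For nonsingular or lattice arrivals of finite variance, the distribution of $Y$ is within $O(\epsilon)$ of a stationary distribution of $Y^\star$ in total variation, apart from a term accounting for the change in the arrival distribution. For trajectories of length $T$ the error is $O(\epsilon\sqrt T)$. Both orders are attained.

One might hope that $Y$ converges whatever the arrival distribution. We show that this is false, even for continuous arrivals under complete resource pooling. Smoothness, in contrast, needs no regularity of the arrival distribution. For bounded arrivals, a gap of length $T$ has probability at most $3\exp(-\lambda_i^2T/20B)$, where $B$ depends only on the largest arrival and service vectors.

MaxWeight was introduced in [16], and the heavy traffic analysis of the generalized switch in [15]. Papers [3, 11, 6] bound the moments of the distance from the queue vector to the normal cone. We use their drift argument, and their observation that decisions outside the critical face have frequency $O(\epsilon)$. Paper [7] obtains logarithmic error bounds for mean queue lengths. The logarithm arises there when Hölder's inequality separates a rare event from the size of the deviation; Lemma 12 below avoids that separation. Our comparison of two chains through a Poisson equation is the device used in Stein's method [2], and the compactness argument that solves the equation goes back to [17]. We are not aware of an earlier rate for the convergence in [14].

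Paper [9] improves the regularity of service by modifying MaxWeight. For the unmodified algorithm, [13] bounds the distance to a fluid trajectory, with a constant depending on the network. Paper [10] bounds finite-time queue peaks, with a geometry-free logarithmic term above a threshold that depends on slack and geometry. Our bound on stationary increments depends on neither. Its proof compares the current state with an earlier one, as in the last-iterate analysis of subgradient methods [12], and uses a level-by-level drift argument in the spirit of [1].

Sections 2 and 3 describe the model and the asymptotic regime, and Section 4 states the results. Section 5 recalls two facts on stationary processes. Smoothness is proved in Section 6, and the limit theorems in Sections 7 and 8. Section 9 contains the lower bounds and the counterexample.

### 1.1 Basic notation

For vectors, $\|\cdot\|$ is the Euclidean norm, and products, inequalities and positive parts are componentwise. For a signed measure, $\|\cdot\|$ is the total variation norm $\sup_{|u|\le1}|\int u\,d(\cdot)|$. We write $\pi(u)=\int u\,d\pi$. The symbols $P_q,E_q$ refer to a chain started at $q$. Positive constants $c,C$ may change from line to line.

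## 2. System model

There are $N$ flows and finitely many service decisions. Decision $k$ produces a random service vector with finitely many possible values in $\mathbb R^N_+$ and mean $\mu^k$. The $\mu^k$ are distinct, and $s$ denotes the largest norm of a service outcome. Given the decision at time $t$, the outcome $S(t)$ is independent of the past and of the arrivals.

The arrival vectors $A(t)\in\mathbb R^N_+$ are i.i.d. with finite mean $\lambda$, except in Theorem 4(ii). The queues evolve by
$$Q(t+1)=(Q(t)-S(t))^++A(t)=Q(t)+A(t)-S(t)+U(t),$$
where $U(t)=(S(t)-Q(t))^+$. The work actually served in the first $T$ slots is
$$G(T)=\sum_{t<T}(S(t)-U(t)).$$
Let $\mathcal F_t$ be the history up to the decision at time $t$. For a single step we write $Q,A,S,U$, and $Q'$ for the next state.

## 3. MaxWeight scheduling scheme. Heavy traffic regime

### 3.1 MaxWeight definition

MaxWeight with weights $\gamma>0$ chooses a decision maximizing $(\gamma Q(t))\cdot\mu^k$. Multiplying queues, arrivals and services by $\sqrt\gamma$ reduces this to unit weights, which we assume from now on.

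Ties go to the smallest index. If the arrivals have a density, ties have probability zero in steady state and the rule is immaterial.

The rate region $V$ consists of the points of $\mathbb R_+^N$ dominated by a convex combination of the $\mu^k$. Our results apply to every stationary regime; we do not assume that there is only one.

### 3.2 Heavy traffic regime

Consider a sequence of stationary systems that differ only in their arrivals. We assume that:

- $A^{(n)}$ converges in distribution to $A^\star$, and $\lambda^{(n)}\to\lambda^\star=EA^\star$;
- each $\lambda^{(n)}$ lies in the interior of $V$;
- $\lambda^\star>0$ is a maximal element of $V$.

In particular, the $A^{(n)}$ are uniformly integrable. The normal cone to $V$ at $\lambda^\star$ is
$$\mathcal N=\{z\in\mathbb R^N_+:\ z\cdot(\mu^k-\lambda^\star)\le0\text{ for all }k\}.$$
It may have any dimension; complete resource pooling (CRP) is the case of a ray. Fix $\nu$ in its relative interior. Then $\nu>0$, since otherwise a coordinate vector would lie in the polar cone of $\mathcal N$ and would be a feasible direction at $\lambda^\star$. Put
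$$\epsilon_n=\nu\cdot(\lambda^\star-\lambda^{(n)})>0,\qquad \mathcal K=\{k:\nu\cdot\mu^k=\nu\cdot\lambda^\star\}.$$
The face $V^\star=\operatorname{conv}\{\mu^k:k\in\mathcal K\}$ contains $\lambda^\star$ in its relative interior. The subspace $L=\operatorname{span}(V^\star-\lambda^\star)$ is the orthogonal complement of $\mathcal N$. Let $\Pi$ be the orthogonal projection on $L$.

### 3.3 The queue-differential and the limit chain

The queue-differential is $Y^{(n)}(t)=\Pi Q^{(n)}(t)$, and $\Gamma^{(n)}$ is its stationary distribution. For general weights, this is the process of [14] up to a fixed invertible linear map.

For $y\in L$, let $k^\star(y)$ be the smallest maximizer of $y\cdot\mu^k$ over $k\in\mathcal K$. The *limit chain* of [14] is
$$Y^\star(t+1)=Y^\star(t)+\Pi(A^\star(t)-S^\star(t)),$$
where $S^\star(t)$ is the outcome of decision $k^\star(Y^\star(t))$.

Let $F^{(n)}$ and $F^\star$ be the distributions of $\Pi A^{(n)}$ and $\Pi A^\star$. Define
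$$\delta_n=\int(1+\|x\|)\,|F^{(n)}-F^\star|(dx),\qquad \delta_{n,T}=\|(F^{(n)})^{\otimes T}-(F^\star)^{\otimes T}\|.$$

## 4. Main results

The quantitative limit theorem uses the following condition.

**Condition (R).** $\sup_nE\|A^{(n)}\|^2<\infty$, the vector $A^\star$ is not concentrated on a hyperplane, and one of the following holds:

(a) $F^\star$ has a nonzero absolutely continuous component. We then put $\mathbb Y=L$.

(b) A discrete subgroup $\mathbb Y$ of $L$ contains the projected service outcomes and, almost surely, $Y^{(n)}(t)$, $\Pi A^{(n)}$ and $\Pi A^\star$.

Case (b) covers integer-valued systems with rational weights and rational $\mu^k$. We regard the limit chain as a chain on $\mathbb Y$.

For a stationary distribution $\pi$ of the limit chain, let $\Delta_{n,T}(\pi)$ be the total variation distance between the distributions of
$$(Y(0),S(0),Y(1),\dots,S(T-1),Y(T))$$
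in the $n$-th system and in the limit chain started from $\pi$.

**Theorem 1.** *Under (R), the stationary distributions of the limit chain form the convex hull of finitely many mutually singular ones, and there is at least one. There is a constant $C$ such that, for all large $n$, some stationary distribution $\pi^{(n)}$ satisfies*
$$\|\Gamma^{(n)}-\pi^{(n)}\|\le C(\epsilon_n+\delta_n),\tag{1}$$
$$|\Delta_{n,T}(\pi^{(n)})-\delta_{n,T}|\le C(\epsilon_n\sqrt T+\delta_n)\quad\text{for all }T\ge1.\tag{2}$$
*If the stationary distribution $\Gamma^\star$ is unique, then for all measurable $|u|\le1$ and Lipschitz $|h|\le1$,*
$$\big|E[h(Q^{(n)})u(Y^{(n)})]-E[h(Q^{(n)})]\,\Gamma^\star(u)\big|\le C(\epsilon_n+\delta_n+\operatorname{Lip}h).\tag{3}$$

Taking $h(q)=h_0(\epsilon_nq)$ in (3) shows that the differential becomes independent of the scaled queue vector at the same rate. The hypotheses of the next statement are implied by those of [14].

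**Corollary 2.** *Suppose $A^{(n)}$ and $A^\star$ have densities $f^{(n)}$ and $f^\star$ on a rectangle $[0,A^{\max}]$, where $A^{\max}$ strictly exceeds every service outcome. Suppose $f^\star$ is bounded below there by a positive constant. Then $\Gamma^\star$ is unique, and for large $n$ and all $T\ge1$,*
$$\|\Gamma^{(n)}-\Gamma^\star\|\le C\|f^{(n)}-f^\star\|_{L^1},\qquad \Delta_{n,T}(\Gamma^\star)\le C\sqrt T\,\|f^{(n)}-f^\star\|_{L^2}.$$

Without (R) we claim no rate, but the limit points can still be described.

**Theorem 3.** *In the regime of Section 3.2, the sequence $\Gamma^{(n)}$ is tight. Each weak limit point is stationary for the limit chain under some, possibly randomized, rule for breaking ties. If $F^\star$ is absolutely continuous, it is stationary for the limit chain itself.*

The smoothness theorem concerns a single system at an arbitrary load.

**Theorem 4.** *Consider a stationary system with $\lambda\in V$.*

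*(i) Suppose $\|A(t)\|\le a$, and let $B=a^2+s^2$. For all $T\ge1$, $r\ge0$ and $i$,*
$$P\Big(\max_{t\le T}\|Q(t)-Q(0)\|\ge r\Big)\le2e^{-r^2/(5BT)},\qquad P(G_i(T)=0)\le3e^{-\lambda_i^2T/(20B)}.$$

*(ii) Suppose only that $(Q(t),A(t))$ is a stationary process and $EA(t)=\lambda$. With $M_t=\sum_{u<t}(A(u)-\lambda)$,*
$$E\|G(T)-\lambda T\|^2\le3s^2T+3s\sum_{t<T}E\|M_t\|.$$

By (ii) and Chebyshev's inequality, the asymptotic smoothness of [14],
$$\lim_{T\to\infty}\limsup_nP(G^{(n)}_i(T)=0)=0,$$
holds whenever $\lambda_i^{(n)}$ stays away from zero and $\limsup_nE\|M^{(n)}_t\|=o(t)$. This includes every sequence in Section 3.2, by uniform integrability. It also allows dependent and heavy-tailed arrivals.

**Theorem 5.**

*(i) For every switch with $L\ne\{0\}$ and every $f^\star$ as in Corollary 2, there is a sequence $f^{(n)}$ with $\|\Gamma^{(n)}-\Gamma^\star\|\ge c\|f^{(n)}-f^\star\|_{L^1}>0$ for large $n$.*

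*(ii) There is a sequence satisfying (R), with $\delta_n=\delta_{n,T}=0$, such that for every stationary $\pi$,*
$$\|\Gamma^{(n)}-\pi\|\ge\epsilon_n/2,\qquad\Delta_{n,T}(\pi)\ge\min(1,\epsilon_n\sqrt T)/12.$$

*(iii) There are systems as in Theorem 4(i), with $\lambda_1$ arbitrarily small, in which $\liminf_T T^{-1}\log P(G_1(T)=0)\ge-54\lambda_1^2/B$.*

*(iv) There is a three-flow switch with CRP, and uniformly convergent arrival densities bounded above and below on a fixed cube, with the following properties. The limit chain has more than one stationary distribution, and the stationary regimes can be chosen so that $\Gamma^{(n)}$ does not converge.*

## 5. Background on stationary processes

**Proposition 6.** *Let real random variables $\xi,\xi'$ have the same distribution.*

*(i) If $\xi'-\xi$ is integrable, its mean is zero.*

*(ii) If $\xi,g,b\ge0$ are $\mathcal F$-measurable and $E[\xi'|\mathcal F]\le\xi-g+b$, then $Eg\le Eb$.*

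*Proof.* For (i), truncate both variables at $\pm m$ and use dominated convergence. For (ii), take expectations in $\min(\xi',m)-\min(\xi,m)\le(\xi'-\xi)1\{\xi<m\}$ and let $m\to\infty$. ∎

**Proposition 7** (Kac's formula, see [8]). *Let $Q$ be a stationary Markov chain indexed by $\mathbb Z$, and let $\mathcal C$ be a set hit almost surely from every state. Put $\tau=\min\{t\ge1:Q(t)\in\mathcal C\}$. For every bounded functional $f$ of the path,*
$$Ef(Q(\cdot))=E\Big[1_{\mathcal C}(Q(0))\sum_{t<\tau}f(Q(t+\cdot))\Big].$$
*Moreover, $Q(0)$ and $Q(\tau)$ have the same distribution on the event $\{Q(0)\in\mathcal C\}$.*

## 6. Queue length process

Define
$$\Phi(q)=\max_kq\cdot(\mu^k-\lambda).$$
This function is Lipschitz, and it is nonnegative on $\mathbb R^N_+$ because $\lambda\in V$.

Let $z\in\mathbb R^N_+$. We have $\|(Q-S)^+-z\|\le\|Q-S-z\|$ and $A\cdot(Q-S)^+\le A\cdot Q$. Therefore
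$$\|Q'-z\|^2\le\|Q-z\|^2+2(A-S)\cdot(Q-z)+\|A\|^2+\|S\|^2.\tag{4}$$
For the MaxWeight decision $k$,
$$(\lambda-\mu^k)\cdot(Q-z)\le\Phi(z)-\Phi(Q).\tag{5}$$
Since $q(x-q)^+\le x^2/4$ for real $q,x\ge0$, we also have
$$U\cdot(Q-z)\le s^2/4.\tag{6}$$

**Lemma 8.** *Under the assumptions of Theorem 4(i), $Ee^{\Phi(Q)/(2B)}\le3/2$.*

*Proof.* Let $H(u)=E(\Phi(Q)-u)^+$ for $u\ge0$. Taking $z=0$ in (4) and (5), Proposition 6(ii) gives $H(0)\le B/2$.

Let $\xi$ and $\xi'$ be the squared distances from $Q$ and $Q'$ to the set $\{z\ge0:\Phi(z)\le u\}$. If $\Phi(Q)>u$, apply (4) and (5) with $z$ the point of this set nearest to $Q$. This gives
$$E[\xi'|Q]\le\xi-2(\Phi(Q)-u)+B.$$
If $\Phi(Q)\le u$, then $\xi=0$. In this case $\xi'\le B\,1\{\Phi(Q')>u\}$, because $\|Q'-Q\|^2=\|A-\min(Q,S)\|^2\le B$.

Proposition 6(ii) and stationarity now yield $2H(u)\le2B\,P(\Phi(Q)>u)$. Hence $H\le-BH'$ almost everywhere, and $H(u)\le(B/2)e^{-u/B}$. With $\theta=1/(2B)$,
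$$Ee^{\theta\Phi(Q)}=1+\theta H(0)+\theta^2\int_0^\infty e^{\theta u}H(u)\,du\le1+\tfrac14+\tfrac14.\qquad∎$$

*Proof of Theorem 4.* (i) Put $z=Q(0)$, $R_t=\|Q(t)-z\|^2$ and $\zeta_t=A(t)-S(t)-E[A(t)-S(t)|\mathcal F_t]$. By (4) and (5),
$$R_{t+1}\le R_t+2\Phi(z)+B+2\zeta_t\cdot(Q(t)-z).$$
For any $v$, the variable $v\cdot A$ lies in an interval of length $a(\|v^+\|+\|v^-\|)\le\sqrt2\,a\|v\|$. The same holds for $v\cdot S$, with $s$ in place of $a$. Hoeffding's lemma gives $E[e^{v\cdot\zeta_t}|\mathcal F_t]\le e^{B\|v\|^2/4}$, so
$$E[e^{\theta R_{t+1}}|\mathcal F_t]\le\exp\big((\theta+B\theta^2)R_t+\theta(2\Phi(z)+B)\big).$$
The numbers $\theta_t=1/(B(t+4T))$ satisfy $\theta_{t+1}+B\theta_{t+1}^2\le\theta_t$. Consequently
$$\exp\Big(\theta_tR_t-(2\Phi(z)+B)\sum_{u=1}^t\theta_u\Big)$$
is a supermartingale started at 1. For $t\le T$ we have $\theta_t\ge1/(5BT)$ and $\sum_{u=1}^t\theta_u\le1/(4B)$. The maximal inequality gives
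$$P\Big(\max_{t\le T}R_t\ge r^2\,\Big|\,\mathcal F_0\Big)\le\exp\Big(-\frac{r^2}{5BT}+\frac{\Phi(z)}{2B}+\frac14\Big).$$
The first bound follows from Lemma 8, since $\frac32e^{1/4}<2$.

If $G_i(T)=0$, then $Q_i(T)-Q_i(0)=\sum_{t<T}A_i(t)$. This sum is below $\lambda_iT/2$ with probability at most $e^{-\lambda_i^2T/(2B)}$, by Hoeffding's inequality. Otherwise the first bound applies with $r=\lambda_iT/2$.

(ii) Let $X_t=\lambda t-G(t)=Q(t)-Q(0)-M_t$. Its increments $\lambda-S+U$ have norm at most $\sqrt2\,s$. By (5) and (6) with $z=Q(0)$,
$$E[X_t\cdot(X_{t+1}-X_t)|\mathcal F_t]\le\Phi(Q(0))-\Phi(Q(t))+s^2/4+\sqrt2\,s\|M_t\|.$$
The difference $\Phi(Q(0))-\Phi(Q(t))$ has mean zero by Proposition 6(i). Thus
$$E\|X_{t+1}\|^2-E\|X_t\|^2\le3s^2+3sE\|M_t\|,$$
and we sum over $t$. ∎

## 7. Steady-state deviations from the normal cone

In this section and the next, $n$ is large and is dropped from the notation. Constants do not depend on $n$, on $T$, or on the stationary regime.

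Let $D(q)$ be the distance from $q$ to $\mathcal N$, so that $\|\Pi q\|\le D(q)$. For $k\in\mathcal K$ we have $q\cdot(\mu^k-\lambda^\star)=\Pi q\cdot(\mu^k-\lambda^\star)$. Hence *whenever the MaxWeight decision belongs to $\mathcal K$, it equals $k^\star(Y)$.*

Call a state $q$ *regular* if $q_i\ge s$ for all $i$ and all maximizers of $q\cdot\mu^k$ belong to $\mathcal K$. In a regular state $U=0$. There the differential makes a step of the limit chain, driven by $A$ instead of $A^\star$.

**Lemma 9.**

*(i) $\max_kq\cdot(\mu^k-\lambda^\star)\ge cD(q)$ for $q\in\mathbb R^N_+$.*

*(ii) For each $w\in L^\perp$ there is $C$ such that $|w\cdot(\lambda^\star-x)|\le C\,\nu\cdot(\lambda^\star-x)$ for all $x\in V$.*

*(iii) There is a finite set $\mathcal W\subset L^\perp\setminus\{0\}$ such that every irregular state satisfies $\min_{w\in\mathcal W}|w\cdot q|\le C(1+D(q))$.*

*Proof.* Hoffman's bound [4] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Applied to $\mathcal N$, it gives (i). Statement (ii) holds because $\nu\pm\beta w\in\mathcal N$ for small $\beta>0$.

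For (iii), let $w_0$ range over the coordinate vectors and the vectors $\lambda^\star-\mu^k$ with $k\notin\mathcal K$. Let $\mathcal W$ consist of the vectors $w=w_0-\Pi w_0$. They are nonzero, since $w\cdot\nu=w_0\cdot\nu>0$. They are nonnegative on $\mathcal N$, so $w\cdot q\ge-\|w\|D(q)$. If $q$ is irregular, then $w_0\cdot q\le s$ for some $w_0$, and so $w\cdot q\le s+\|w_0\|D(q)$. ∎

We record three consequences. By Proposition 6(i), $E(S-U)=\lambda$. Hence $\epsilon=E[\nu\cdot(\lambda^\star-\mu^k)]+\nu\cdot EU$, where $k$ is the current decision. Both terms are nonnegative, so
$$P(k\notin\mathcal K)+E\|U\|\le C\epsilon.\tag{7}$$

For $w\in L^\perp$, let $b_w(Q)=E[w\cdot(Q'-Q)|Q]$. Applying Lemma 9(ii) to $\lambda$ and to $E[S-U|Q]\in V$ gives
$$E|b_w(Q)|\le C\epsilon.\tag{8}$$

Finally, let $z$ be the point of $\mathcal N$ nearest to $Q$. Since $z\cdot(\mu^k-\lambda^\star)\le0$ and $\lambda\to\lambda^\star$, Lemma 9(i) gives
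$$(\lambda-\mu^k)\cdot(Q-z)\le-cD(Q).\tag{9}$$

Assume (R) for the rest of this section. By (4) and (9), $E[D(Q')^2|Q]\le D(Q)^2-2cD(Q)+C$. By concavity of the square root, there are $R,c_0>0$ such that
$$E[D(Q')|Q]\le D(Q)-2c_0\quad\text{when }D(Q)>R.\tag{10}$$
Let $\mathcal C=\{q:D(q)\le R\}$, and let $\tau$ be as in Proposition 7. By (10) and Foster's criterion, $E_q\tau\le C(1+D(q))$.

Define
$$J_t=1+s+\|A(t)\|,\qquad\Lambda=\sum_{t<\tau}J_t.$$
For an excursion started in $\mathcal C$ and all $t\le\tau$,
$$\tau\le\Lambda,\qquad\|Q(t)-Q(0)\|\le\Lambda,\qquad D(Q(t))\le R+\Lambda.\tag{11}$$

**Lemma 10.** *Let $\varphi(x)=E\min(1,J_0^3/x^3)$. For $q\in\mathcal C$ and $x\ge1$,*
$$P_q(\Lambda\ge x)\le C\varphi(x).$$
*Moreover, $\sum_{j\ge0}4^j\varphi(2^j)\le C$. In particular, $E_q\Lambda^2\le C$ on $\mathcal C$.*

*Proof.* Fix $\kappa>0$ with $\kappa EJ_0\le c_0$ for all $n$. Put $X_t=D(Q(t))+\kappa\sum_{u<t}J_u$. Its increment $\xi_t=X_{t+1}-X_t$ satisfies $|\xi_t|\le(1+\kappa)J_t$, and has conditional mean at most $-c_0$ for $1\le t<\tau$. Let
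$$Z_t=X_t^3\,1\{J_u\le x\text{ for all }u<t\}.$$
The expression $X^3+3X^2\xi+3X\xi^2$ is nonnegative for $X\ge0$, so the indicator of $\{J_t\le x\}$ can be removed from these terms. Thus, for $t<\tau$ and as long as no $J_u$ has exceeded $x$,
$$\begin{aligned}E[Z_{t+1}-Z_t|\mathcal F_t]&\le3X_t^2E[\xi_t|\mathcal F_t]+CX_t+CE[J_0^3;J_0\le x]\\&\le C+CE[J_0^3;J_0\le x].\end{aligned}$$
The last step uses $X_0\le R$ when $t=0$, and the negative quadratic term when $t\ge1$. After some $J_u$ exceeds $x$, the process $Z$ stays at zero. Optional stopping and Fatou's lemma give
$$E_qZ_\tau\le C+CE[J_0^3;J_0\le x].$$

If $\Lambda\ge x$, then either $Z_\tau\ge(\kappa x)^3$, or $J_t>x$ for some $t<\tau$. The second event has probability at most $E_q\tau\cdot P(J_0>x)$. Markov's inequality and $J_0\ge1$ now give the tail bound. Finally, $\sum_j4^j\min(1,J_0^3/8^j)\le4J_0^2$, and the second moments of $J_0$ are bounded. ∎

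**Lemma 11.** *Fix a nonzero $w\in L^\perp$, and let $W(t)=w\cdot Q(t)$. For $r,T\ge1$,*
$$P(|W(0)|\le r)\le C\epsilon r,\qquad P\Big(\min_{0\le t<T}|W(t)|\le\sqrt T\Big)\le C\epsilon\sqrt T.$$

*Proof.* We use a discrete form of Tanaka's formula. Let $\psi'(0)=0$ and $\psi''=1_{[-r-1,r+1]}$, so that $|\psi'|\le2r$. With $\xi=W(1)-W(0)$,
$$\psi(W(1))-\psi(W(0))\ge\psi'(W(0))\,\xi+\tfrac12\min(\xi^2,1)\,1\{|W(0)|\le r\}.$$
The left side has mean zero by Proposition 6(i). By (8), the first term on the right has mean at least $-C\epsilon r$.

Given $Q(0)$ and $S(0)$, the variable $\xi$ is $w\cdot A(0)$ plus a constant. Hence the conditional mean of $\min(\xi^2,1)$ is at least
$$\tfrac14E\min\big((w\cdot A(0)-w\cdot A(1))^2,1\big).$$
This has a positive limit as $n\to\infty$, because $w\cdot A^\star$ is not constant. The first bound follows.

For the second, write $W(t)=W(0)+m_t+\sum_{u<t}b_w(Q(u))$. Here $m_t$ is a martingale with $E[m_T^2|\mathcal F_0]\le CT$. By (8), the sum $\sum_{u<T}|b_w(Q(u))|$ exceeds $\sqrt T$ with probability at most $C\epsilon\sqrt T$.

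If it does not, the event in question forces $\max_{t<T}|m_t|\ge|W(0)|-2\sqrt T$. By Kolmogorov's inequality, this has conditional probability at most $\min(1,CT/W(0)^2)$. By the first bound, the expectation of that quantity is at most
$$C\sum_{j\ge0}4^{-j}P(|W(0)|\le2^j\sqrt T)\le C\epsilon\sqrt T.\qquad∎$$

Let $\sigma$ be the first time $t\ge0$ at which $Q(t)$ is irregular. The next lemma is the key estimate.

**Lemma 12.** *In steady state,*
$$E[1_{\mathcal C}(Q(0))\,\Lambda\,1\{\sigma<\tau\}]\le C\epsilon,\qquad P(\sigma<T)\le C\epsilon\sqrt T.$$

*Proof.* Let $m(q)=\min_{w\in\mathcal W}|w\cdot q|$. If $Q(0)\in\mathcal C$ and $\sigma<\tau$, then Lemma 9(iii) and (11) give
$$m(Q(0))\le C_1\Lambda\tag{12}$$
for a constant $C_1\ge1$. Condition on $Q(0)$ and apply Lemmas 10 and 11:
$$\begin{aligned}P(Q(0)\in\mathcal C,\ \sigma<\tau,\ 2^j\le\Lambda<2^{j+1})&\le P(m(Q(0))\le C_12^{j+1})\,C\varphi(2^j)\\&\le C\epsilon\,2^j\varphi(2^j).\end{aligned}$$
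Multiplying by $2^{j+1}$ and summing proves the first bound.

Now suppose $Q(t)$ is irregular for some $0\le t<T$. Let $t_0\le t$ be the last visit to $\mathcal C$. There are three cases.

- If $t_0\le0$, the excursion covering time 0 contains an irregular state. By Kac's formula, this has probability $E[1_{\mathcal C}(Q(0))\,\tau\,1\{\sigma<\tau\}]\le C\epsilon$.
- If $t_0>0$ and $m(Q(t_0))\le\sqrt T$, Lemma 11 bounds the probability by $C\epsilon\sqrt T$.
- Otherwise, by (12), the excursion starting at $t_0$ contains an irregular state and has $\Lambda>\sqrt T/C_1$. For each of the at most $T$ values of $t_0$, this has probability at most $C\epsilon/\sqrt T$, by the first bound and Markov's inequality. ∎

## 8. Limit of the queue-differential process

Let $\mathsf P$ be the transition kernel of the limit chain.

**Lemma 13.** *Under (R), the stationary distributions of $\mathsf P$ form the convex hull of mutually singular distributions $\pi_1,\dots,\pi_m$, with $1\le m<\infty$. If $v$ is measurable, $|v|\le2$, and $\pi_j(v)=0$ for all $j$, then there is a function $\hat v$ with*
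$$\hat v-\mathsf P\hat v=v,\qquad|\hat v(y)|\le C(1+\|y\|).$$

*Proof.* Since $\lambda^\star$ is in the relative interior of $V^\star$, we have $y\cdot(\mu^{k^\star(y)}-\lambda^\star)\ge c\|y\|$ on $L$. As in (10), the norm of the limit chain has drift at most $-c$ outside some ball $\mathcal B$, and bounded drift inside it.

*A compact part.* Let $dx$ be Lebesgue measure in case (a), and counting measure in case (b). Then $F^\star\ge f(x)\,dx$ for some bounded, compactly supported $f\ge0$ of mass $\alpha>0$. Define
$$\mathsf P_1u(y)=1_{\mathcal B}(y)\,E\int u(y-\Pi S+x)f(x)\,dx,\qquad\mathsf P_0=\mathsf P-\mathsf P_1,$$
where $S$ is the outcome of decision $k^\star(y)$.

The operator $\mathsf P_1$ is compact on the Banach space $\mathfrak B$ of bounded measurable functions. Indeed, in case (b) it has finite rank. In case (a), the functions $\int u(\cdot+x)f(x)\,dx$ with $|u|\le1$ are uniformly bounded and equicontinuous. The Arzelà–Ascoli theorem then applies, as there are finitely many decisions and outcomes.

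The kernel $\mathsf P_0$ is the chain killed with probability $\alpha$ at each visit to $\mathcal B$. For a large constant $C_2$, the function $\phi(y)=\|y\|+C_2$ satisfies $\mathsf P_0\phi\le\phi-c$ everywhere. Hence $\mathsf Z=\sum_{t\ge0}\mathsf P_0^t$ satisfies
$$\mathsf Z1\le\phi/c,\qquad\alpha\,\mathsf Z1_{\mathcal B}=\mathsf Z(1-\mathsf P_01)=1.$$
Therefore $\mathsf H=\mathsf Z\mathsf P_1$ is a Markov kernel and a compact operator on $\mathfrak B$. All the measures $\mathsf H(y,\cdot)$ are carried by one compact set.

By the Riesz–Schauder theorem, $I-\mathsf H$ is Fredholm of index zero. The Cesàro means of the powers of $\mathsf H$ fix its kernel and tend to zero on its range, so these two subspaces meet only at zero. It follows that $\mathfrak B$ is their direct sum, and that $I-\mathsf H$ has a bounded inverse on its range. The Cesàro means then converge in operator norm to the projection $\Theta$ on the kernel. In particular, each $\rho=\Theta(y,\cdot)$ is a compactly supported, $\mathsf H$-invariant probability measure.

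*Stationary distributions.* For such a $\rho$, the measure $\rho\mathsf Z$ is finite and nonzero, and
$$\rho\mathsf Z\mathsf P=(\rho\mathsf Z-\rho)+\rho\mathsf H=\rho\mathsf Z.$$
So a stationary distribution exists.

Conversely, if $\pi\mathsf P=\pi$, iterating $\pi=\pi\mathsf P_1+\pi\mathsf P_0$ gives $\pi=(\pi\mathsf P_1)\mathsf Z$. Hence $\pi\mathsf P_1$ is $\mathsf H$-invariant and determines $\pi$ linearly. By compactness of $\mathsf H$, the stationary distributions span a finite-dimensional space, so they form a compact convex set. Its extreme points are the ergodic distributions. These are mutually singular, hence linearly independent, hence finite in number.

*The Poisson equation.* The function $g=\mathsf H\mathsf Zv$ is bounded by a constant. For each $\rho$ as above, $\rho(g)=(\rho\mathsf Z)(v)=0$, so $\Theta g=0$. Thus $g=e-\mathsf He$ for some $|e|\le C$. Put $\hat v=\mathsf Zv+e$. Then $\mathsf H\hat v=e$, so $\hat v=\mathsf Z(v+\mathsf P_1\hat v)$. Applying $I-\mathsf P_0$ gives $\hat v-\mathsf P\hat v=v$. ∎

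*Proof of Theorem 1.* Partition $\mathbb Y$ into measurable sets $E_j$ with $\pi_j(E_j)=1$, and put
$$\pi^{(n)}=\sum_j\Gamma^{(n)}(E_j)\,\pi_j.$$
For $|u|\le1$, let $v=u-\sum_j\pi_j(u)1_{E_j}$. Lemma 13 applies to $v$, and $Ev(Y)=\Gamma^{(n)}(u)-\pi^{(n)}(u)$. When $m=1$ we have $v=u-\Gamma^\star(u)$. So both (1) and (3) follow from
$$|E[h(Q)v(Y)]|\le C(\epsilon+\delta+\operatorname{Lip}h).\tag{13}$$

By Kac's formula, (11) and Lemma 10,
$$E[h(Q)v(Y)]=E\Big[1_{\mathcal C}(Q(0))\,h(Q(0))\sum_{t<\tau}v(Y(t))\Big]+O(\operatorname{Lip}h).\tag{14}$$
Start the chain at $q\in\mathcal C$, and let $\tau'=\min(\sigma,\tau)$. For $t<\tau'$ the state is regular, so
$$\big|E[\hat v(Y(t+1))|\mathcal F_t]-\mathsf P\hat v(Y(t))\big|\le C\delta(1+\|Y(t)\|).$$
Sum the Poisson equation over $t<\tau'$. By (11) all sums are dominated by $C\Lambda^2$, which justifies optional stopping. We get
$$E_q\sum_{t<\tau'}v(Y(t))=\hat v(\Pi q)-E_q\hat v(Y(\tau'))+O(\delta).$$
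Replacing $\tau'$ by $\tau$ on both sides changes the random quantities by at most $C\Lambda1\{\sigma<\tau\}$.

Multiply by $h(q)$, integrate over $q\in\mathcal C$ against the stationary distribution, and use Lemma 12. The expectation on the right of (14) becomes
$$E\big[1_{\mathcal C}(Q(0))\,h(Q(0))\,(\hat v(Y(0))-\hat v(Y(\tau)))\big]+O(\epsilon+\delta).$$
By the last assertion of Proposition 7, the first term equals
$$E\big[1_{\mathcal C}(Q(0))\,(h(Q(\tau))-h(Q(0)))\,\hat v(Y(\tau))\big].$$
This is $O(\operatorname{Lip}h)$, because $\|Y(\tau)\|\le R$ and $E_q\Lambda\le C$. This proves (13).

For (2), run the recursion of the limit chain from $Y(0)$, using the arrivals and service randomness of the actual system. The resulting trajectory agrees with the actual one on $\{\sigma\ge T\}$. It is a function of three independent inputs: the initial state, the projected arrivals, and the service randomness. Replacing the distributions of the first two by $\pi^{(n)}$ and $(F^\star)^{\otimes T}$ gives
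$$\Delta_{n,T}(\pi^{(n)})\le2P(\sigma<T)+\|\Gamma^{(n)}-\pi^{(n)}\|+\delta_{n,T}.$$
In the other direction, $Y(t+1)-Y(t)+\Pi S(t)$ recovers the projected arrival for every $t<T$. This holds always in the limit chain, and on $\{\sigma\ge T\}$ in the actual system. Hence $\Delta_{n,T}(\pi^{(n)})\ge\delta_{n,T}-2P(\sigma<T)$. Now (2) follows from (1) and Lemma 12. ∎

*Proof of Corollary 2.* Condition (R) holds, in case (a). For every service outcome $S$ and small $\beta>0$, the point $S+\beta\nu$ is interior to the rectangle and has the same projection as $S$. So $\mathsf P(y,\cdot)$ has a density bounded below on a ball of fixed radius around $y$. By iteration, every stationary distribution charges every set of positive Lebesgue measure. No two of them can be mutually singular, so $m=1$.

The arrivals are bounded, so $\epsilon_n+\delta_n\le C\|f^{(n)}-f^\star\|_{L^1}$. By Pinsker's inequality and the bound of relative entropy by the $\chi^2$ divergence,
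$$\delta_{n,T}^2\le2T\int(f^{(n)}-f^\star)^2/f^\star.$$
Both claims now follow from Theorem 1. ∎

*Proof of Theorem 3.* The function $g(x)=\sqrt{r^2+\|x\|^2}$ is 1-Lipschitz and has Hessian at most $I/r$. Let $z$ be the point of $\mathcal N$ nearest to $Q$. Expand $g(Q'-z)$ around $Q-z$, and use (6), (9) and Proposition 6(ii) for the variable $\sqrt{r^2+D(Q)^2}$. This gives
$$c\,E\frac{D(Q)}{\sqrt{r^2+D(Q)^2}}\le\frac{s^2}{r}+E\min\Big(2J_0,\frac{J_0^2}{r}\Big).$$
By uniform integrability, the right side tends to zero as $r\to\infty$, uniformly in $n$. The same is then true of $P(D(Q)\ge r)$, which proves tightness.

Take a subsequence along which $(Y,k,S,A)$ converges in distribution. By (7), $U\to0$ in probability, and the limit is carried by the closed set
$$\{(y,k):k\text{ maximizes }y\cdot\mu^l\text{ over }l\in\mathcal K\}.$$
In the limit, given $(Y,k)$, the vectors $S$ and $A$ are independent, with the distributions of decision $k$ and of $A^\star$. Also, $Y+\Pi(A-S)$ has the same distribution as $Y$. The conditional distribution of $k$ given $Y$ is therefore the required tie-breaking rule.

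If $F^\star$ is absolutely continuous, so is the distribution of $Y$, and ties have probability zero. ∎

## 9. Lower bounds and a counterexample

We prove the four parts of Theorem 5. In parts (ii) and (iii) the queues live on a lattice, and a stationary regime exists by (4) and Foster's criterion.

*Proof of (i).* By Proposition 6(i), the mean of $\Pi\mu^{k^\star(y)}$ under $\Gamma^\star$ is $\Pi\lambda^\star$. By (7) and $E(S-U)=\lambda^{(n)}$, its mean under $\Gamma^{(n)}$ is $\Pi\lambda^{(n)}+O(\epsilon_n)$. Hence
$$\|\Pi(\lambda^{(n)}-\lambda^\star)\|\le C(\|\Gamma^{(n)}-\Gamma^\star\|+\epsilon_n).$$
Take a unit vector $e\in L$, and let $\lambda^{(n)}=\lambda^\star+e/n-\nu/n^2$. This point is interior to $V$ for large $n$. With $\Sigma$ the covariance matrix of $A^\star$, put
$$f^{(n)}(x)=f^\star(x)\big(1+(x-\lambda^\star)\cdot\Sigma^{-1}(\lambda^{(n)}-\lambda^\star)\big).$$
For large $n$ this is a density with mean $\lambda^{(n)}$. We have $\|f^{(n)}-f^\star\|_{L^1}\le C/n$ and $\epsilon_n=O(n^{-2})$, so $\|\Gamma^{(n)}-\Gamma^\star\|\ge c/n$. ∎

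*Proof of (ii).* Take two flows with deterministic service vectors $(1,0)$ and $(0,1)$, and $\nu=(1,1)$. Let $A$ take the values $(1,0)$, $(0,1)$, $(1,1)$, $(0,0)$ with probabilities $\frac14$, $\frac14$, $\frac14-\frac\epsilon2$, $\frac14+\frac\epsilon2$. Identify $Y$ with $Q_1-Q_2$. The distribution of $\xi=A_1-A_2$ does not depend on $\epsilon$, so $\delta_n=\delta_{n,T}=0$.

The total $W=Q_1+Q_2$ satisfies $W'=(W-1)^++A_1+A_2$, and $P(W=0)=\epsilon$. The differential follows the limit chain unless $W=0$. In that case it moves to $\xi$ rather than to $\xi-1$. The distributions of $\xi$ and $\xi-1$ are at distance 1, so
$$\epsilon=\|\Gamma^{(n)}-\Gamma^{(n)}\mathsf P\|\le2\|\Gamma^{(n)}-\pi\|.$$

Let $N_T$ count the times $t<T$ with $W(t)=0$. From an empty start, $E_0W(T)^2\le4T$, and so $E_0N_T=E_0W(T)+\epsilon T\le2\sqrt T+\epsilon T$. In steady state, the strong Markov property gives $\epsilon T=EN_T\le P(N_T>0)\,E_0N_T$. Therefore
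$$P(N_T>0)\ge\min(1,\epsilon\sqrt T)/3.$$
At the first such time, $Y$ jumps from 0 to 1 with probability $1/4$. The limit chain never makes this jump. ∎

*Proof of (iii).* Use the same switch. Let $A_1\equiv\beta$, where $1/\beta\ge4$ is an integer. Let $A_2=2$ with probability $\frac12-\beta$, and $A_2=0$ otherwise. Then $B\le6$.

In steady state $P(Q_2>Q_1)>0$, since flow 2 is served only on this event. Starting from it, flow 1 receives nothing as long as the partial sums of $A_2(t)-1-\beta$ stay nonnegative.

Change the probability of $A_2=2$ to $\frac12+\beta$. The increments then have mean $\beta>0$, so with positive probability all the partial sums are nonnegative. By the law of large numbers, the logarithm of the likelihood ratio per slot converges to the relative entropy
$$2\beta\log\frac{1+2\beta}{1-2\beta}\le9\beta^2.$$
Changing the measure back gives $\liminf_TT^{-1}\log P(G_1(T)=0)\ge-9\beta^2\ge-54\beta^2/B$. ∎

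*Proof of (iv).* We construct two disjoint traps for the differential.

*The switch.* Let $m=1000$, $\eta=1/(10m)$ and $\lambda^\star=(5m,5m,200m^2)$. For $j=\pm1$, define the orthogonal vectors
$$c_j=m(2j,1),\qquad t_j=(-j,2).$$
The decisions are indexed by eight vectors $g\in\mathbb R^2$: the four vectors $(4mj,0)\pm t_j$, and their images under exchange of the coordinates. Decision $g$ gives the deterministic service
$$\lambda^\star+(g_1,\ g_2,\ -\eta(g_1+g_2)).$$
The origin is interior to the convex hull of the vectors $g$, so CRP holds with $\nu=(\eta,\eta,1)$. The vector $y(q)=(q_1-\eta q_3,\ q_2-\eta q_3)$ is a linear coordinate for $\Pi q$, and MaxWeight maximizes $y(Q)\cdot g$.

Let $A^{(n)}$ have density $125(1-(x_3-\lambda^\star_3)/n)$ on the cube $\lambda^\star+[-\frac1{10},\frac1{10}]^3$. Its mean $\lambda^\star-(0,0,\frac1{300n})$ is interior to $V$.

*One step.* Suppose $y(Q)=c_j+x$ with $\|x\|\le53$, and suppose $Q_3\ge\lambda^\star_3-\frac1{10}$. The second condition holds automatically after every step.

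The two decisions $(4mj,0)\pm t_j$ have $c_j\cdot g=8m^2$. The other six have $c_j\cdot g\le4m^2+5m$. Since $|x\cdot g|\le53(4m+3)$ for all $g$, MaxWeight chooses $(4mj,0)+\beta t_j$, where $\beta=\pm1$ and $\beta\,x\cdot t_j=|x\cdot t_j|$.

For $i=1,2$ we have $Q_i=y_i(Q)+\eta Q_3>10m>S_i$, so $U_i=0$. Also $\eta|g_1+g_2|\le\frac12$, so $U_3\le1$. Consequently
$$y(Q')=c_{-j}+x',\qquad x'=x-\beta t_j+e,$$
where $|e_i|\le\frac1{10}+2\eta$. In particular, $\|e\|\le\frac12$ and $\|x'-x\|\le3$.

*Two steps.* Let $\|x\|\le50$. The preceding step applies twice, and gives $x''=x'-\beta't_{-j}+e'$ with $\|x''-x\|\le6$. We have
$$\beta'x\cdot t_{-j}\ge|x\cdot t_{-j}|-6\sqrt5,\qquad|x\cdot t_1|+|x\cdot t_{-1}|=2\max(|x_1|,2|x_2|)\ge\tfrac74\|x\|.$$
Hence $x\cdot(x''-x)\le-\frac34\|x\|+14$, and
$$\|x''\|^2\le\|x\|^2-\tfrac32\|x\|+64.$$
If $\|x\|\ge44$, then $\|x''\|\le\|x\|$. Otherwise $\|x''\|\le44+6$. In both cases $\|x''\|\le50$.

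Thus, starting from $y(Q)=c_1$ and $Q_3=\lambda^\star_3$, the differential stays forever in the closed set $\mathcal T$ of points within distance 53 of $c_1$ or $c_{-1}$. Exchanging flows 1 and 2 gives a second such set $\mathcal T'$, disjoint from $\mathcal T$.

*Stationary regimes.* Fix $n$. Since $\lambda^{(n)}$ is interior, $\Phi(q)\ge c\|q\|$ on $\mathbb R^3_+$. By (4) and (5) with $z=0$, the averages of the distributions of $Q(1),\dots,Q(T)$ are tight. Their densities are uniformly bounded, so every weak limit point is absolutely continuous. The transition kernel is weakly continuous at every state without a tie, that is, almost everywhere. Hence these limit points are stationary.

We obtain one stationary regime with $y(Q)\in\mathcal T$ and another with $y(Q)\in\mathcal T'$. Choose the first for even $n$ and the second for odd $n$. Then $\Gamma^{(n)}$ does not converge. By Theorem 3, its limit points along even and odd $n$ are distinct stationary distributions of the limit chain. ∎
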